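\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sub}{\mathcal S}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Eq}{\mathsf{equal}}
\newcommand{\Child}{\mathsf{child}}
\newcommand{\Type}{\mathsf{type}}
\newcommand{\Col}{\mathsf{color}}

\title{Matching Rules for Substitution and Hierarchical Tilings with Finite Local Complexity: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vereshchagin has recently shown that if a polygonal substitution has finite local complexity, then its substitution tilings and its hierarchical tilings both form sofic families. We give a short self-contained proof. Every tile carries four registers and a list of clauses, each comparing one of its registers with a register of an adjacent tile. A macrotile checks a clause by handing it to one of its children. The same construction gives Vereshchagin's sharper results for substitutions with side-to-side supertiles.
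\end{abstract}

\section{Introduction}

\subsection{Substitutions and Sofic Families}

We work in the setting of~\cite{v26}. Fix a finite set $P$ of closed simple polygons, the \emph{prototiles}; different prototiles may have the same shape. A \emph{tile of the form} $\alpha\in P$ is a shift $\alpha+v$. Two tiles \emph{overlap} if they have a common interior point, and a \emph{tiling} is a set of tiles without overlaps. A tiling is \emph{side-to-side} if sides of its tiles that have a common segment are always equal. Here and below, segments have positive length.

A \emph{substitution} $\tau$ consists of a number $\theta>1$ and, for each $\alpha\in P$, a tiling $\tau\alpha$ of the polygon $\theta\alpha$. We put $\tau(\alpha+v)=\tau\alpha+\theta v$ and apply $\tau$ to tilings tile by tile. A tile $A$ is the \emph{parent} of the tiles of $\tau A$, which are its \emph{children}. If $\T=\tau\UU$, then $\T$ is the \emph{decomposition} of $\UU$, and $\UU$ is a \emph{composition} of $\T$. For a tile $A$, the tiling $\tau^nA$ is a \emph{supertile of order} $n$.

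By a \emph{family} we always mean a set of tilings of the whole plane. Three families are attached to $\tau$. A tiling $\T$ of the plane is
\begin{itemize}
\item a \emph{substitution tiling}, if every finite subset of $\T$ lies in a supertile;
\item \emph{hierarchical}, if there are tilings $\T_0=\T,\T_1,\T_2,\dots$ with $\T_n=\tau\T_{n+1}$ for all $n$;
\item \emph{side-to-side-hierarchical}, if all these $\T_n$ can be chosen side-to-side.
\end{itemize}

A \emph{decoration} replaces each prototile by finitely many marked copies, at least one. A \emph{local rule} is a set, possibly infinite, of \emph{illegal} decorated tilings of uniformly bounded diameter. A family is \emph{sofic} if, for some decoration and local rule, it is obtained by erasing the marks from the decorated tilings of the plane that contain no shift of an illegal tiling. It is \emph{side-to-side sofic} if this can be done by painting the sides of the copies and requiring that tiles meet side-to-side with equal paints.

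\subsection{The Theorems of Mozes and Goodman-Strauss}

Mozes~\cite{m} proved that substitution tilings form a sofic family for a large class of substitutions on the square grid. Goodman-Strauss~\cite{gs} extended this to geometric substitutions, under a technical hypothesis on the sides of the tiles.

\subsection{Self-simulating Tile Sets}

Fernique and Ollinger~\cite{fo} treated hierarchical tilings with a tile set whose macrotiles behave like the tiles themselves. Wires lead from the border of a macrotile to a central tile, which imitates the parent. Vereshchagin~\cite{v25} gave examples where this construction fails, and repaired it under stronger assumptions.

The fixed-point construction of Durand, Romashchenko and Shen~\cite{drs} achieves self-simulation on the square grid differently: each macrotile holds a program and runs it on a Turing machine. Callard, Guillon, Paviet Salomon and Vanier~\cite{cgpv} apply this method to hierarchies on $\mathbb Z^d$ with constraints at every level, a notion they attribute to Zinoviadis.

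\subsection{Vereshchagin's Theorems}

The \emph{crown} of a tiling at a vertex of one of its tiles is the set of all its tiles containing that vertex. The paper~\cite{v26} considers two assumptions on $\tau$.
\begin{itemize}
\item[] FLC (finite local complexity): up to shifts, only finitely many crowns occur in supertiles.
\item[] STS: every supertile is side-to-side.
\end{itemize}
Its main theorem says that under FLC the substitution tilings and the hierarchical tilings form sofic families. It also shows that under STS the substitution tilings and the side-to-side-hierarchical tilings form side-to-side sofic families. We know of no other proof in this generality.

\subsection{Our contribution}

We reprove all these statements (Theorems~\ref{th-flc} and~\ref{th-sts}) by deriving them from one closure property, Theorem~\ref{th-main}. The proof is shorter for two reasons.
\begin{enumerate}
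\item There is no central tile. The hard step in~\cite{v26} is to show that the tile read off a macrotile is again legal. It requires merged tiles, disjoint paths, chains of ancestors and a counting argument that recovers the type of a tile. Here the conditions on a tile are separate clauses about pairs of registers, and each is checked by one child. The geometric input is just three connected subsets of a polygon with no common point.
\item The construction ignores contacts between tiles that no clause mentions. So it needs no changes for tilings that are not side-to-side or that slide along a line, and FLC does not have to be reduced to STS.
\end{enumerate}
The price is a much larger set of decorated tiles.

Several ingredients are borrowed. Recording the position of a tile in its macrotile, spreading data about the parent among the children, and carrying older data along wires are all in~\cite{fo,v25,v26}. Passing to a high power of $\tau$ is used in~\cite{v25,v26}. Tiles that carry a description of their own rule come from~\cite{drs}, although we need neither computation nor a recursion theorem. Coloring a tile by its neighborhood is the collaring of~\cite{ap}. Lemmas~\ref{l-comp} and~\ref{l-sub} are versions of the first two lemmas of~\cite{v26}, and we prove them in full. The new ingredients are the inherited clauses and the three tracks of Section~\ref{s-main}.

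\section{Substitution tilings as hierarchical tilings}

For a family $\FF$ and $m\ge1$, let $H_m(\FF)$ be the family of all $\T_0$ for which there is a sequence
\[
\T_0,\T_1,\T_2,\ldots\in\FF\qquad\text{with}\qquad \T_n=\tau^m\T_{n+1}\ \text{ for all } n .
\]
The \emph{neighborhood} of a tile $A$ in a tiling of the plane is the set of all tiles that meet $A$, with $A$ distinguished as its center. It covers an open set containing $A$. For a family $\GG$, let $\GG^{\loc}$ be the family of tilings each of whose neighborhoods occurs, up to a shift, in a tiling from $\GG$. Let $\Sub$ be the family of substitution tilings.

\begin{lemma}\label{l-comp}
Every $\T\in\Sub$ has a composition in $\Sub$.
\end{lemma}
\begin{proof}
Let $\T=\{B_1,B_2,\dots\}$. Consider the sequences $A_1,\dots,A_n$ of tiles that lie in one supertile and satisfy $B_k\in\tau A_k$ for all $k\le n$. They form a tree, which branches finitely because a tile has finitely many possible parents. The tree is infinite, since for $n\ge2$ the tiles $B_1,\dots,B_n$ lie in a supertile of positive order. By K\"onig's lemma it has an infinite branch. The tiles of this branch form a tiling $\UU$ whose finite subsets lie in supertiles, and $\tau\UU\supset\T$. As $\T$ covers the plane, $\tau\UU=\T$.
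\end{proof}

\begin{lemma}\label{l-sub}
Assume that, up to shifts, finitely many neighborhoods occur in $\Sub$. Then $\Sub=H_m(\Sub^{\loc})$ for every $m$.
\end{lemma}
\begin{proof}
Lemma~\ref{l-comp} gives $\Sub\subset H_m(\Sub^{\loc})$. For the converse, choose $\varepsilon>0$ so that each of the finitely many neighborhoods covers all points within distance $\varepsilon$ of its center tile. Let $\T_0,\T_1,\dots$ witness that $\T_0\in H_m(\Sub^{\loc})$, and let $N_n$ be the neighborhood in $\T_n$ of a tile containing the origin. Then $N_n$ lies in a supertile, and hence so does $\tau^{mn}N_n\subset\T_0$. The latter tiling covers the disc of radius $\varepsilon\theta^{mn}$ about the origin. So it contains any given finite subset of $\T_0$ when $n$ is large.
\end{proof}

\section{Contact rules}

Two non-overlapping tiles are \emph{adjacent} if they share a segment. A \emph{contact} $[A,A']$ is an ordered pair of adjacent tiles, taken up to a common shift. Its \emph{form} is the form of $A$. Given $A$ and a contact $e$ of the same form, there is exactly one tile $A'$ with $[A,A']=e$. For a set $E$ of contacts, an \emph{$E$-tiling} is a tiling all of whose contacts are in $E$.

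A set of tiles is \emph{connected} if its adjacency graph is connected. We will use the following observation.
\begin{itemize}
\item[$(*)$] In a tiling of the plane or of a simple polygon, the tiles containing a given point form a connected set.
\end{itemize}
Indeed, near that point they are consecutive sectors filling a disc or a single sector.

\begin{definition}
Let $E$ be a finite set of contacts. A \emph{contact rule over $E$} has a finite set $\Lambda$ of \emph{colors}, each reserved for tiles of one form. Each color has a set of \emph{demands} $(e,S)$, where $e\in E$ is of that form and $S\subset\Lambda$. A coloring of a tiling of the plane is \emph{proper} if, for every tile $A$ and every demand $(e,S)$ of its color, the tile $A'$ with $[A,A']=e$ belongs to the tiling and has a color from $S$. A family is \emph{$E$-definable} if, for some such rule, it consists of exactly the tilings that have a proper coloring.
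\end{definition}

Contacts that are not demanded are unrestricted. For example, the family of all tilings of the plane is $E$-definable, with one color for each form and no demands.

\begin{lemma}\label{l-sofic}
(a) Every $E$-definable family is sofic. (b) If all its tilings are side-to-side, then it is side-to-side sofic.
\end{lemma}
\begin{proof}
(a) Decorate the prototiles by their colors.\footnote{In both parts, a prototile left without a decorated copy gets one unusable copy. In (a) we declare it illegal, and in (b) we give each of its sides a new paint of its own.} Let $A$ have a demand $(e,S)$ with $e=[A,A']$. Declare illegal every colored tiling $\{A,B\}$ in which $B$ overlaps $A'$, unless $B$ is $A'$ with a color from $S$. These pairs have bounded diameter. In a tiling of the plane some tile overlaps $A'$, so the demand is met exactly when no such pair occurs.

(b) In every properly colored tiling, paint each side with the picture, up to a shift, of that side and the two colored tiles sharing it. This produces finitely many painted prototiles. A painted tile shows its own color and the colored tile expected across each of its sides. Consider any side-to-side tiling of the plane by painted tiles with matching paints. The tile across each side is the expected one. So each tile has the same colored adjacent tiles as in some properly colored tiling, and its demands are met.
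\end{proof}

\begin{lemma}\label{l-loc}
Let $E$ be finite and let $\GG$ be a family of $E$-tilings. Then finitely many neighborhoods occur in $\GG$ up to shifts, and $\GG^{\loc}$ is $E$-definable.
\end{lemma}
\begin{proof}
The angles of tiles are bounded below, so boundedly many tiles of a tiling contain any one point. By $(*)$, every tile of a neighborhood is joined to the center by a chain of contacts from $E$ of bounded length. This proves finiteness.

Take these neighborhoods as colors. Write $N_A$ for the color of a tile $A$, shifted so that its center is $A$. For each $A'\in N_A$ adjacent to $A$, demand that $A'$ be present and that $N_{A'}$ contain all tiles of $N_A$ that meet $A'$. A tiling from $\GG^{\loc}$ is properly colored by its actual neighborhoods.

Conversely, let $\T$ be properly colored and let $A\in\T$. Take a point of $A$ and let $C$ be the set of tiles of $N_A$ containing it. Call $B\in C$ \emph{good} if $B\in\T$ and $C\subset N_B$. The tile $A$ is good, and by the demands a tile of $C$ adjacent to a good tile is good. By $(*)$ all tiles of $C$ are good. The point was arbitrary, so $N_A\subset\T$. Since $N_A$ covers an open set containing $A$, it is the actual neighborhood of $A$. Thus $\T\in\GG^{\loc}$.
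\end{proof}

\section{Enforcing a contact rule at all levels}\label{s-main}

Call a set $E$ of contacts \emph{closed} if it contains $[A',A]$ along with $[A,A']$, and the decomposition of every $E$-tiling is an $E$-tiling. A single tile has no contacts, so in this case all supertiles are $E$-tilings.

\begin{theorem}\label{th-main}
Let $E$ be a finite closed set of contacts. There is $m\ge1$ such that for every $E$-definable family $\FF$, the family $H_m(\FF)$ is $E$-definable.
\end{theorem}

The proof occupies this section.

\subsection{The general plan}

Every tile will have registers numbered $0,1,2,3$. Register $0$ holds the state of the tile, which includes the list of clauses the tile must check. The four registers of a parent have to fit into registers $1,2,3$ of its children. For $i=1,2,3$ we store register $i$ of the parent along a connected set of children, the $i$th track. Every child misses some track, and so has a free register for the state of the parent. Each track of a macrotile touches each track of its neighbors, so a comparison between two parents can be made by two of their children.

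\subsection{Tracks in macrotiles}

Let $\sigma=\tau^m$, where $m$ is chosen in the next lemma. In this section parents and children refer to $\sigma$, and the tilings $\sigma A$ are called \emph{macrotiles}. A \emph{type} is an element of the disjoint union of the macrotiles $\sigma\alpha$, $\alpha\in P$. For a tile $A=\alpha+v$ and a type $s\in\sigma\alpha$, let $A_s=s+\theta^mv$ be the child of $A$ of type $s$. If a tile $B$ has the same form as $s$, then $B=A_s$ for exactly one tile $A$. Let $Y_0$ be the set of all types.

\begin{lemma}\label{l-tracks}
For some $m$ there are sets of types $Y_1,Y_2,Y_3$, the \emph{tracks}, such that:
\begin{enumerate}
\item[(a)] $Y_1\cap Y_2\cap Y_3=\emptyset$;
\item[(b)] $Y_i\cap\sigma\alpha$ is nonempty and connected for all $\alpha\in P$ and $0\le i\le3$;
\item[(c)] for all $[A,A']\in E$ and $0\le i,j\le3$ there are $s\in Y_i$ and $t\in Y_j$ such that $A_s$ and $A'_t$ are adjacent.
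\end{enumerate}
\end{lemma}
\begin{proof}
For each $[A,A']\in E$ and each pair $i,j$, choose a point inside a segment shared by $A$ and $A'$. Mark the corresponding point of the prototile of $A$ with $i$, and the corresponding point of the prototile of $A'$ with $j$. If the two prototiles coincide, these points differ, since $A\ne A'$. Each choice is made from an infinite set, so we can ensure that no point is marked twice.

In a prototile $\alpha$, let $\Gamma_0=\alpha$ and let $\Gamma_1$ be the boundary of $\alpha$. For $i=2,3$, let $\Gamma_i$ consist of an interior point of $\alpha$ and polygonal paths from it to all points marked $i$. These paths may cross, but they touch the boundary only at their marked ends. Each $\Gamma_i$ is nonempty, compact and connected, and contains all points marked $i$. Moreover, $\Gamma_1\cap\Gamma_2\cap\Gamma_3=\emptyset$, because no point is marked both $2$ and $3$.

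By compactness there is $\delta>0$ such that, in every prototile, no set of diameter less than $\delta$ meets all of $\Gamma_1,\Gamma_2,\Gamma_3$. Choose $m\ge 1$ so that all tiles have diameter less than $\theta^m\delta$. Let $Y_i\cap\sigma\alpha$ be the set of tiles of $\sigma\alpha$ that meet $\theta^m\Gamma_i$. Then (a) holds.

Suppose that $Y_i\cap\sigma\alpha$ splits into two nonempty parts with no adjacency between them. By $(*)$, the tiles containing any one point of $\theta^m\Gamma_i$ all lie in the same part. So the parts divide $\theta^m\Gamma_i$ into two disjoint nonempty closed sets, which is impossible. This proves (b).

For (c), let $z$ be the point chosen for $[A,A']$, $i$, $j$. A short enough segment that starts at $\theta^mz$ and runs along the common boundary of $\theta^mA$ and $\theta^mA'$ lies in one child $A_s$ and in one child $A'_t$. These children are adjacent. Both contain $\theta^mz$, so $s\in Y_i$ and $t\in Y_j$.
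\end{proof}

By (a) and (b), every macrotile is connected and has at least two tiles. For each type $s$, fix $d(s)\in\{1,2,3\}$ with $s\notin Y_{d(s)}$, and put
\[
r_s(0)=d(s),\qquad r_s(i)=i\quad\text{for } i=1,2,3.
\]
A child of type $s\in Y_i$ will keep register $i$ of its parent in its own register $r_s(i)$.

\subsection{Decoration of tiles}

Fix a contact rule over $E$ that defines $\FF$, and let $\Lambda$ be its set of colors.

\subsubsection{Clauses and their heirs}

A \emph{clause} is a quadruple $(e,i,j,R)$, where $e\in E$, $0\le i,j\le3$, and $R$ is one of the symbols
\[
\Eq,\qquad \Child,\qquad \Type_t\ \ (t\text{ a type}),\qquad \Col_S\ \ (S\subset\Lambda).
\]
Its \emph{form} is the form of $e$. It should be read as ``I have the neighbor described by $e$, and my register $i$ is in relation $R$ with its register $j$''. For now $R$ is only a symbol. There are finitely many clauses.

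For each clause $c=(e,i,j,R)$ with $e=[A,A']$, fix types $s\in Y_i$ and $t\in Y_j$ as in Lemma~\ref{l-tracks}(c). The contact $e'=[A_s,A'_t]$ is in $E$, as $E$ is closed. We say that $c$ is \emph{assigned to} $s$, and we call the two clauses
\[
(e',0,0,\Type_t)\qquad\text{and}\qquad (e',r_s(i),r_t(j),R)
\]
the \emph{heirs} of $c$.

\subsubsection{States}

Let $s$ be a type and $\lambda\in\Lambda$ a color of the same form. The \emph{basic clauses} of $(s,\lambda)$ are listed below. In the first three lines, $t$ runs over the types adjacent to $s$ in its macrotile.
\begin{enumerate}
\item[B1:] $([s,t],0,0,\Type_t)$;
\item[B2:] $([s,t],r_s(i),r_t(i),\Eq)$, for each $0\le i\le 3$ with $s,t\in Y_i$;
\item[B3:] $([s,t],r_s(0),0,\Child)$;
\item[B4:] $(e,0,0,\Col_S)$, for each demand $(e,S)$ of $\lambda$.
\end{enumerate}

A \emph{state} is a triple $(s,\lambda,K)$ of a type, a color and a set $K$ of clauses, its \emph{list}. We require that $K$ contain the basic clauses of $(s,\lambda)$, and that $s$, $\lambda$ and all clauses in $K$ have the same form, the \emph{form} of the state. There are finitely many states.

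Now that the states are defined, we interpret the symbols as relations between states $p$ and $q$:
\begin{itemize}
\item $\Eq(p,q)$ means that $p=q$;
\item $\Type_t(p,q)$ means that the type of $q$ is $t$;
\item $\Col_S(p,q)$ means that the color of $q$ is in $S$;
\item $\Child(p,q)$ means that the type $t$ of $q$ belongs to $\sigma\alpha$, where $\alpha$ is the form of $p$, and that the list of $q$ contains both heirs of every clause in the list of $p$ that is assigned to $t$.
\end{itemize}
There is no circularity: clauses, heirs and states were defined without reference to these meanings.

\subsubsection{The rule}

A \emph{filling} of a tiling of the plane gives each tile $A$ four states $x_0(A),\dots,x_3(A)$, the contents of its registers, where $x_0(A)$ has the form of $A$. A clause $(e,i,j,R)$ of that form is \emph{true at} $A$ if the tile $A'$ with $[A,A']=e$ belongs to the tiling and $R(x_i(A),x_j(A'))$ holds. The filling is \emph{proper} if
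\begin{quote}
\emph{for every tile $A$, all clauses in the list of $x_0(A)$ are true at $A$.}
\end{quote}
This is a contact rule over $E$. Its colors are the quadruples $x=(x_0,\dots,x_3)$ of states, and a clause $(e,i,j,R)$ in the list of $x_0$ is the demand $(e,\{y: R(x_i,y_j)\})$.

\subsection{Correctness of the construction}

We show that this rule defines $H_m(\FF)$. Let $\UU$ and $\T=\sigma\UU$ both be filled, not necessarily properly. We say that $\T$ \emph{encodes} $\UU$ if, for every $A\in\UU$ and every child $A_s$,
\begin{equation}\label{enc}
x_0(A_s)\text{ has type } s,\qquad\text{and}\qquad x_{r_s(i)}(A_s)=x_i(A)\ \text{ whenever } s\in Y_i .
\end{equation}

\begin{lemma}[Inheritance Lemma]\label{l-heirs}
Let $\T$ encode $\UU$, let $A\in\UU$, and let $c$ be a clause of the form of $A$, assigned to $s$. Then $c$ is true at $A$ if and only if both heirs of $c$ are true at $A_s$.
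\end{lemma}
\begin{proof}
Let $c=([A,A'],i,j,R)$, and let $t$ be as in the definition of the heirs. The first heir says that $A'_t\in\T$ and that $x_0(A'_t)$ has type $t$. A child and its type determine the parent, so by~\eqref{enc} this holds exactly when $A'\in\UU$. In that case, since $s\in Y_i$ and $t\in Y_j$, the second heir applies $R$ to the states
\[
x_{r_s(i)}(A_s)=x_i(A)\qquad\text{and}\qquad x_{r_t(j)}(A'_t)=x_j(A'),
\]
just as $c$ does.
\end{proof}

\begin{prop}\label{p-fill}
Every tiling in $H_m(\FF)$ has a proper filling.
\end{prop}
\begin{proof}
Let $\T_0,\T_1,\ldots\in\FF$ with $\T_n=\sigma\T_{n+1}$, and fix a proper $\Lambda$-coloring of each $\T_n$. We fill all these tilings at once, treating tiles of different levels as different objects. Every tile has a parent, a type and a color.

Start the list of each tile with its basic clauses. Then close the lists under the following operation: if a clause in the list of $A$ is assigned to $s$, add its heirs to the list of $A_s$. Thus every listed clause descends from a basic clause in finitely many steps. Let $x_0(A)$ consist of the type, the color and the list of $A$.

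Let $i\in\{1,2,3\}$, and let $B_0,B_1,B_2,\dots$ be a tile and its successive ancestors. Find the least $k\ge0$ such that the type $s$ of $B_k$ has $d(s)=i$, and put $x_i(B_0)=x_0(B_{k+1})$. If there is no such $k$, let $x_i(B_0)$ be a default state, the same for all tiles. Then
\[
x_i(A_s)=\begin{cases}x_0(A)&\text{if } i=d(s),\\ x_i(A)&\text{otherwise.}\end{cases}
\]
Since $s\notin Y_{d(s)}$, it follows that each $\T_n$ encodes $\T_{n+1}$.

The basic clauses are true at every tile $A_s$. For B1 and B2 this follows from~\eqref{enc}. Clause B3 asserts $\Child(x_0(A),x_0(A_t))$, which holds because the lists are closed under our operation. Clause B4 holds because the $\Lambda$-colorings are proper. By Lemma~\ref{l-heirs} and induction on the number of steps, all listed clauses are true.
\end{proof}

\begin{prop}\label{p-comp}
If $\T$ has a proper filling, then $\T\in\FF$, and $\T=\sigma\UU$ for a tiling $\UU$ that also has a proper filling.
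\end{prop}
\begin{proof}
By B4, the colors of the states $x_0$ form a proper $\Lambda$-coloring. Hence $\T\in\FF$.

For $B\in\T$, let $s$ be the type of $x_0(B)$, and let $A$ be the tile with $A_s=B$. By B1 and the connectedness of macrotiles, every child $A_t$ belongs to $\T$, and $x_0(A_t)$ has type $t$. So all tiles of $\sigma A$ lead to the same $A$, and the macrotiles obtained in this way partition $\T$. Therefore the tiles $A$ form a tiling $\UU$ of the plane with $\sigma\UU=\T$.

Let $A\in\UU$ and $0\le i\le3$. By B2 and Lemma~\ref{l-tracks}(b), the state $x_{r_s(i)}(A_s)$ is the same for all children $A_s$ with $s\in Y_i$. Call it $x_i(A)$. Every child $A_t$ is adjacent to another child $A_s$, and B3 at $A_s$ gives
\begin{equation}\label{child}
\Child(x_0(A),x_0(A_t)).
\end{equation}
In particular, $x_0(A)$ has the form of $A$. So we have a filling of $\UU$, and $\T$ encodes $\UU$.

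Let $c$ be a clause in the list of $x_0(A)$, assigned to a type $t$. By~\eqref{child}, its heirs are in the list of $x_0(A_t)$, so they are true at $A_t$. By Lemma~\ref{l-heirs}, $c$ is true at $A$. Thus the filling of $\UU$ is proper.
\end{proof}

Iterating Proposition~\ref{p-comp} shows that every tiling with a proper filling is in $H_m(\FF)$. Together with Proposition~\ref{p-fill}, this proves Theorem~\ref{th-main}.

\section{Under the FLC assumption}

\begin{theorem}[Vereshchagin~\cite{v26}]\label{th-flc}
If $\tau$ has FLC, then (a) the substitution tilings and (b) the hierarchical tilings form sofic families.
\end{theorem}
\begin{proof}
Let $E$ be the set of contacts that occur in supertiles. It is closed, because adjacent children have equal or adjacent parents. Two adjacent tiles have sides whose intersection is a segment. An end of this segment is a vertex of one of the tiles, and both tiles belong to the crown at that vertex. So FLC implies that $E$ is finite. Take $m$ from Theorem~\ref{th-main}. By Lemma~\ref{l-sofic}(a), it suffices to show that both families are $E$-definable.

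(a) Substitution tilings are $E$-tilings. By Lemma~\ref{l-loc} they have finitely many neighborhoods, and $\Sub^{\loc}$ is $E$-definable. By Lemma~\ref{l-sub} and Theorem~\ref{th-main}, so is $\Sub=H_m(\Sub^{\loc})$.

(b) Let $\FF$ be the family of all tilings of the plane. It is $E$-definable, and $H_m(\FF)$ is the family of hierarchical tilings. Apply Theorem~\ref{th-main}.
\end{proof}

\section{Under the STS assumption}

\begin{theorem}[Vereshchagin~\cite{v26}]\label{th-sts}
If $\tau$ satisfies STS, then (a) the substitution tilings and (b) the side-to-side-hierarchical tilings form side-to-side sofic families, and (c) the hierarchical tilings form a sofic family.
\end{theorem}
\begin{proof}
There are finitely many side-to-side contacts, since each is determined by two prototiles and a side of each. So finitely many contacts occur in supertiles, which is all that the previous proof used. This gives (c). Under STS all substitution tilings are side-to-side, so with Lemma~\ref{l-sofic}(b) it also gives (a).

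For (b), let $E$ be the set of contacts $[A,A']$ such that $\tau^n\{A,A'\}$ is side-to-side for all $n\ge0$. This set is finite. It is closed: a contact between children of one tile is in $E$ by STS, and a contact between children of $A$ and $A'$ with $[A,A']\in E$ is in $E$ by definition. Let $\GG$ be the family of all $E$-tilings of the plane. Every contact lies in a neighborhood, so $\GG=\GG^{\loc}$. By Lemma~\ref{l-loc} and Theorem~\ref{th-main}, the family $H_m(\GG)$ is $E$-definable for some $m$. By Lemma~\ref{l-sofic}(b) it is side-to-side sofic. It remains to identify this family.

If $\T_0,\T_1,\dots$ witness that $\T_0\in H_m(\GG)$, then all the tilings $\tau^k\T_n$ are $E$-tilings, and hence side-to-side. So $\T_0$ is side-to-side-hierarchical.

Conversely, let $\T_0,\T_1,\dots$ be side-to-side tilings of the plane with $\T_n=\tau\T_{n+1}$. Each side-to-side contact outside $E$ fails to be side-to-side after some number of decompositions. There are finitely many such contacts, so these numbers can be bounded by a single $k$. Then $\T_n$ is an $E$-tiling for all $n\ge k$. Since $E$ is closed, the same holds for all $n$. The sequence $\T_0,\T_m,\T_{2m},\dots$ shows that $\T_0\in H_m(\GG)$.
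\end{proof}

\begin{thebibliography}{9}

\bibitem{ap} J.~E. Anderson and I.~F. Putnam. Topological invariants for substitution tilings and their associated $C^*$-algebras. \emph{Ergodic Theory Dynam. Systems} 18 (1998), 509--537.

\bibitem{cgpv} A.~Callard, P.~Guillon, L.~Paviet Salomon and P.~Vanier. Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces. arXiv:2609.28207 (2026).

\bibitem{drs} B.~Durand, A.~Romashchenko and A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.} 78 (2012), 731--764.

\bibitem{fo} Th.~Fernique and N.~Ollinger. Combinatorial substitutions and sofic tilings. \emph{Journ\'ees Automates Cellulaires} (2010). arXiv:1009.5167.

\bibitem{gs} C.~Goodman-Strauss. Matching rules and substitution tilings. \emph{Ann. of Math.} 147 (1998), 181--223.

\bibitem{m} S.~Mozes. Tilings, substitution systems and dynamical systems generated by them. \emph{J. Analyse Math.} 53 (1989), 139--186.

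\bibitem{v25} N.~Vereshchagin. Goodman-Strauss theorem revisited. arXiv:2510.02842 (2025).

\bibitem{v26} N.~Vereshchagin. Matching rules for substitution and hierarchical tilings for any substitution with finite local complexity. arXiv:2606.25005 (2026).

\end{thebibliography}

\end{document}
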